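\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{mathtools,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\rd}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\da}{\mathsf d_a}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\osc}{osc}
\numberwithin{equation}{section}

\begin{document}
\title{Short-time large deviations for non-divergence diffusions with discontinuous coefficients}
\author{Claude}
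\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Varadhan's formula and Schilder's theorem for uniformly elliptic operators in non-divergence form with discontinuous coefficients.
Both hold, with the usual intrinsic distance, for coefficients in VMO or in $W^{s,p}$ with $sp\geq d-1$.
In the plane they hold for all coefficients of bounded variation, but the jump set can then act as a one-way fast lane: the correct distance may be smaller than the intrinsic one and need not be symmetric.
The Sobolev and BV conditions are sharp, and without them the short-time limit may fail to exist.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Varadhan's theorem \cite{V1,V2} concerns the diffusion $X$ in $\R^d$ generated by
$$
\mathcal Q=\frac12\sum_{i,j}a_{ij}(x)\partial_i\partial_j ,
$$
with $a$ uniformly elliptic and H\"older continuous.
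It states that
\begin{equation}
\label{eq:varadhan}
\PP_x(X_t\in\rd y)\underset{t\to0}{\asymp}\exp\left(-\frac{\da(x,y)^2}{2t}\right),
\end{equation}
and that the paths $(X_{\eps t})_{t\in[0,1]}$ obey a Large Deviation Principle (LDP) of Schilder type, whose rate is the Riemannian energy.
The Riemannian distance can be written in the intrinsic form
\begin{equation}
\label{eq:intrinsic}
\da(x,y)=\sup\big\{f(y)-f(x):\ f\text{ Lipschitz},\ \nabla f\cdot a\nabla f\leq1\text{ a.e.}\big\}.
\end{equation}
This makes sense for measurable $a$, and by Krylov's existence theorem \cite{Kr} so does the process.
One may therefore ask what remains of \eqref{eq:varadhan} for discontinuous coefficients.
Three lines of work bear on this question.
\begin{enumerate}
\item
For the symmetric operator $\frac12\operatorname{div}(a\nabla)$ no regularity is needed.
Norris \cite{No} proved \eqref{eq:varadhan} for all measurable uniformly elliptic $a$, and Hino and Ram\'irez \cite{HR} obtained an integrated version for local Dirichlet forms.
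Sturm \cite{St} showed that $\da$ need not determine $a$ in this generality.
The Laplacian with a critical divergence-free drift was recently treated by Feng and Zhao \cite{FZ}.
All these operators have a divergence structure, which $\mathcal Q$ lacks.
\item
For $\mathcal Q$ itself, the sample path LDP is known for uniformly continuous coefficients \cite[Chapter 5]{FW}.
Discontinuous coefficients in dimension one were studied by Kulik and Soboleva \cite{KS}.
\item
The theory of discontinuous statistics covers coefficients which are regular on both sides of a hyperplane.
See \cite{DE} for random walks, \cite{BDE,CS1} for discontinuous drifts, and \cite{BC} for the related Hamilton--Jacobi equations.
The work closest to ours is that of Chiang and Sheu \cite{CS2}, where the diffusion matrix may also jump across the hyperplane.
\end{enumerate}
To our knowledge the problem has remained open for $d\geq2$ when no geometric structure is imposed on the discontinuities.
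In particular it was not known whether Norris's theorem has a non-divergence counterpart, nor what happens in the usual classes VMO, $W^{s,p}$ and BV.

Our starting point is the analysis of sticky-reflecting Brownian motion in a half-space by Casteras, Monsaingeon and Nenna \cite{CMN}.
They observe that the normal component is autonomous, and that conditionally on it the tangential component is Gaussian, with a law depending only on the local time.
Optimizing over the local time shows when the boundary provides a shortcut, and the path rate is a lower semicontinuous relaxation of the resulting action.
The diffusions considered here have no boundary and spend no time on null sets.
Nevertheless the same mechanism operates along the discontinuities of $a$, and it accounts for both our positive and our negative results.

We prove three things, for $d\geq2$ and for every weak solution.
First, the static and sample path LDPs hold with the distance $\da$ when $a\in\mathrm{VMO}_\loc$, or when $a\in W^{s,p}_\loc$ with $0<s\leq1\leq p<\infty$ and $sp\geq d-1$.
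Second, in the plane they hold for every $a\in\mathrm{BV}_\loc$, with an explicit Lagrangian.
The jump set may be dense and $Da$ may have a Cantor part.
Here $\da$ must be replaced by a distance $\rho\leq\da$ which need not be symmetric.
Third, there are coefficients, uniformly close to the identity and smooth off a line, for which no LDP holds from any starting point, whatever the rate function.
Thus Norris's theorem has no non-divergence counterpart, and
$$
\boxed{
\begin{aligned}
\text{the LDP holds for all uniformly elliptic }a\in W^{s,p}_\loc&\iff sp\geq d-1,\\
\text{the LDP holds for all uniformly elliptic }a\in \mathrm{BV}_\loc&\iff d=2.
\end{aligned}}
$$
We consider only the short-time regime, and not small perturbations of a discontinuous drift of order one.

\medskip
Section~\ref{sec:process} recalls the properties of the process that we use, and Section~\ref{sec:heuristics} explains the results informally.
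Section~\ref{sec:twophase} treats coefficients taking two values on two half-spaces.
The static LDP, Theorem~\ref{theo:static}, is proved in Section~\ref{sec:static} together with its version for the heat kernel.
In Section~\ref{sec:cost} we identify the distance and its energy, Theorem~\ref{theo:cost}, and in Section~\ref{sec:path} we deduce the sample path LDP, Theorem~\ref{theo:path}.
The counterexample, Theorem~\ref{theo:counter}, occupies Section~\ref{sec:counter}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Non-divergence diffusions with measurable coefficients}
\label{sec:process}

Fix $d\geq2$ and $\Lambda>1$.
Let $\cA$ be the set of Borel fields of symmetric matrices on $\R^d$ with $\Lambda^{-1}I\leq a\leq\Lambda I$, endowed with the $L^1_\loc$ topology.
We write $B_R=B(0,R)$, and $|v|_A=(v\cdot A^{-1}v)^{1/2}$ for a positive matrix $A$.
For $a\in\cA$, let $\cM_x(a)$ be the set of laws on $C([0,\infty);\R^d)$ under which the canonical process $X$ is a martingale with
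$$
X_0=x,\qquad \langle X\rangle_t=\int_0^ta(X_s)\rd s .
$$
This set may have several elements when $d\geq3$ \cite{Na}, so we avoid the Markov property.
We rely instead on the following standard facts, see \cite[Chapter 2]{Kr} and \cite[Chapters 4 and 6]{SV}.
\begin{enumerate}[(P1)]
\item
$\cM_x(a)$ is not empty, and its elements satisfy Krylov's estimate $\EE\int_0^{\tau_R}|g(X_s)|\rd s\leq C(d,\Lambda,R)\|g\|_{L^d(B_R)}$, where $\tau_R$ is the exit time from $B_R$.
In particular $X$ spends no time in a null set.
\item
If $a_k\to a$ in $\cA$, $x_k\to x$ and $\PP_k\in\cM_{x_k}(a_k)$, then a subsequence of $\PP_k$ converges weakly to an element of $\cM_x(a)$.
(Krylov's estimate passes to weak limits, and allows one to replace $a_k$ and $a$ by the same continuous field up to a small error.)
\item
If $\tau$ is a bounded stopping time, the conditional law of $X_{\tau+\cdot}$ given the past belongs almost surely to $\cM_{X_\tau}(a)$.
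\item
$\PP\big(\sup_{s\leq t}|X_s-x|\geq R\big)\leq2d\exp\big(-R^2/(2d\Lambda t)\big)$.
\end{enumerate}
We denote the blow-ups of $a$ by
$$
a^{z,r}(\xi)\coloneqq a(z+r\xi).
$$
If the law of $X$ is in $\cM_x(a)$, that of $s\mapsto(X_{r^2s}-z)/r$ is in $\cM_{(x-z)/r}(a^{z,r})$.

Let $u$ be a predictable drift on $[0,T]$ with $|u_s|\leq C(1+|X_s|)$.
Girsanov's theorem provides $\QQ\ll\PP$ under which $M=X-X_0-\int u\,\rd s$ is a martingale with the same bracket as $X$.
The entropy inequality gives, for events $E$ depending on the path up to time $T$,
\begin{equation}
\label{eq:entropy}
-\log\PP(E)\leq\frac1{\QQ(E)}\left(\frac12\EE_\QQ\int_0^T|u_s|^2_{a(X_s)}\rd s+\log2\right).
\end{equation}
Lower bounds will be expressed through
$$
\Pi_a(T,x,y)\coloneqq\inf\big\{\PP(|X_T-y|<1):\ |x'-x|\leq1,\ \PP\in\cM_{x'}(a)\big\}.
$$
By (P2) this is lower semicontinuous in $(a,x,y)$, and by (P3)
\begin{equation}
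\label{eq:supermult}
\Pi_a(T+T',x,z)\geq\Pi_a(T,x,y)\,\Pi_a(T',y,z).
\end{equation}

\begin{lem}
\label{lem:steer}
There is $C=C(d,\Lambda)$ such that, for all $a\in\cA$ and $T\geq1$,
$$
-\log\Pi_a(T,x,y)\leq C\left(\frac{|x-y|^2}T+\log(1+T)\right).
$$
\end{lem}
\begin{proof}
Start from $x'$ with $|x'-x|\leq 1$, and put $v=(y-x')/T$, $Z_s=X_s-x'-sv$ and $c=1/(2d\Lambda)$.
Take $u_s=v-Z_s/(T+c-s)$.
Under $\QQ$ we have
$$
Z_s=(T+c-s)\int_0^s\frac{\rd M_{s'}}{T+c-s'},
\qquad\text{hence}\qquad
\EE_\QQ|Z_s|^2\leq d\Lambda(T+c-s).
$$
Thus $\QQ(|Z_T|<1)\geq\frac12$, and the entropy term in \eqref{eq:entropy} is at most $\Lambda T|v|^2+d\Lambda^2\log(1+T/c)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Heuristics and main difficulties}
\label{sec:heuristics}

The arguments of this section are informal and are not used in the proofs.
For $d=2$ and $\sigma>0$, consider
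\begin{equation}
\label{eq:example}
a(x)=\begin{pmatrix}1+\sigma^2&-\sigma\sgn x_2\\-\sigma\sgn x_2&1\end{pmatrix}.
\end{equation}
Start from the origin.
The component $Y=X^2$ is a Brownian motion, and if $L$ is its local time at $0$ then Tanaka's formula gives
$$
X^1_t=B_t-\sigma|Y_t|+\sigma L_t
$$
with $B$ an independent Brownian motion.
As in \cite{CMN} we condition on $(Y_t,L_t)=(y,l)$, which has weight $\exp(-(|y|+l)^2/2t)$.
The cost of reaching $(x_1,0)$ is then
$$
\min_{l\geq0}\frac{(x_1-\sigma l)^2+l^2}2=
\begin{cases}
\dfrac{x_1^2}{2(1+\sigma^2)}&\text{if }x_1\geq0,\\[2mm]
x_1^2/2&\text{if }x_1\leq0 .
\end{cases}
$$
On the other hand $x\mapsto(x_1+\sigma|x_2|,x_2)$ maps $\da$ to the Euclidean distance, so $\da(0,(x_1,0))=|x_1|$.
The interface is therefore a shortcut in one direction, and \eqref{eq:intrinsic} does not see it.

For general coefficients one must first find the relevant length scale.
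Remaining in a tube of width $r$ during a time $t$ has probability about $\exp(-Ct/r^2)$, which is of order $\exp(-C/t)$ when $r\approx t$.
So the process explores $a$ on cells of size $t$, and a path of unit length meets about $1/t$ of them.
Cells in which $a$ resembles neither a constant nor a flat jump should be harmless if there are $o(1/t)$ of them.
A cell of size $r$ with oscillation of order one carries a $W^{s,p}$ energy at least of order $r^{d-sp}$, which suggests the threshold $sp=d-1$.

Two difficulties stand in the way of a proof.
\begin{enumerate}
\item
For symmetric operators the upper bound follows by conjugating the semigroup with $e^{f/t}$, with $f$ as in \eqref{eq:intrinsic}.
Here It\^o's formula involves second derivatives of $f$, and \eqref{eq:example} shows that their effect cannot be neglected.
We shall estimate the increments of $f(X)$ over one cell at a time, by comparison with a two-phase model.
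\item
A small number of exceptional cells is not enough by itself, since the process may return to them many times.
We shall modify $f$ so that it is constant near each of them.
\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two-phase coefficients on half-spaces}
\label{sec:twophase}

A \emph{two-phase field} is an element $A\in\cA$ equal to constant matrices $A^\pm$ on the half-spaces $\{\pm(n\cdot z-c)>0\}$, where $|n|=1$.
Its interface is $\Sigma=\{n\cdot z=c\}$.
We allow $A^+=A^-$, in which case any hyperplane may serve as $\Sigma$.
For $v\perp n$ we set
\begin{equation}
\label{eq:ellA}
\boxed{\ell_A(v)\coloneqq\min\big\{|w^+|_{A^+}+|w^-|_{A^-}:\ w^++w^-=v,\ w^+\cdot n\leq0\big\}.}
\end{equation}
The constraint says that both displacements point towards $\Sigma$.
This is the homogeneous form of the interface cost known from \cite{DE,BDE,CS2}.
We have $\Lambda^{-1/2}|v|\leq\ell_A(v)\leq\min_\pm|v|_{A^\pm}$, and $\ell_A(v)=|v|_A$ if $A$ is constant.
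Write $|w|_{A^\pm}=\max\{q\cdot w:\ q\cdot A^\pm q\leq1\}$ and exchange the minimum and the maximum.
The infimum of $(q^+-q^-)\cdot w^+$ over $w^+\cdot n\leq0$ is $0$ if $q^--q^+\in\R_+n$, and $-\infty$ otherwise.
Hence
\begin{equation}
\label{eq:dual}
\ell_A(v)=\max_{(q^+,q^-)\in\cP_A}q^-\cdot v,
\qquad
\cP_A\coloneqq\big\{q^\pm\cdot A^\pm q^\pm\leq1,\ q^--q^+\in\R_+n\big\}.
\end{equation}

Let $\cD$ be the set of functions $\varrho$ on $\R^d\times\R^d$ which satisfy the triangle inequality and $0\leq\varrho(x,y)\leq\sqrt\Lambda|x-y|$.
Symmetry is not required.
These functions are equi-Lipschitz, so $\cD$ is compact for locally uniform convergence.
Let $\cK\subset\cA\times\cD$ be the set of pairs $(A,\varrho)$ such that $A$ is two-phase and
\begin{equation}
\label{eq:dominated}
\varrho(x,y)\leq
\begin{cases}
|y-x|_{A^\pm}&\text{if $x,y$ both lie in the closed half-space of }A^\pm,\\
\ell_A(y-x)&\text{if }x,y\in\Sigma .
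\end{cases}
\end{equation}

\begin{lem}
\label{lem:model_upper}
For all $\lambda,\eta>0$ there is $T\geq1$ such that
$$
\sup_{(A,\varrho)\in\cK}\ \sup_{\PP\in\cM_0(A)}\EE\, e^{\lambda\varrho(0,X_T)}<e^{(\lambda^2/2+\eta)T}.
$$
\end{lem}
\begin{proof}
Choose $\mu>\lambda$ with $\mu^2/2<\lambda^2/2+\eta$.
Constants below depend only on $d,\Lambda,\lambda,\mu$.
Take $(1-\lambda/\mu)\Lambda^{-1/2}$-nets of bounded cardinality in the two ellipsoids $\{q\cdot A^\pm q\leq1\}$ and in $\cP_A$.
With maxima taken over these nets,
\begin{equation}
\label{eq:nets}
\lambda|w|_{A^\pm}\leq\mu\max q\cdot w,\qquad \lambda\ell_A(v)\leq\mu\max q^-\cdot v .
\end{equation}
Given $q^\pm$ in the two ellipsoids, let $q(z)=q^\pm$ on the two half-spaces and $N^q=\int q(X)\cdot\rd X$.
Then $\rd\langle N^q\rangle_s\leq\rd s$.
While $X$ stays in one closed half-space, the increments of $N^q$ are those of $q^\pm\cdot X$, by (P1).
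If $q^--q^+=\kappa n$ with $\kappa\geq0$, Tanaka's formula for $Z=n\cdot X-c$ gives
$$
N^q_s=q^-\cdot X_s-\kappa\big((Z_s)_+-(Z_0)_+\big)+\frac\kappa2L_s ,
$$
where $L$ is the local time of $Z$ at $0$.
Between two visits to $\Sigma$, the increment of $q^-\cdot X$ is therefore at most that of $N^q$.

Let $T$ be an integer, and let $\tau_j$ be the first visit to $\Sigma$ at or after time $j$.
Suppose that the last visit in $[0,T]$ belongs to $[j,j+1]$, with $0\leq j<T$.
Split $\varrho(0,X_T)$ by the triangle inequality at the times $\tau_0\leq\tau_j\leq j+1$.
The first and last pieces stay in a closed half-space, and the second joins two points of $\Sigma$.
By \eqref{eq:dominated} and \eqref{eq:nets}, $\lambda$ times each of these three terms is at most an increment of some $\mu N^q$, with $q$ taken from the nets.
For the third piece we use $\varrho(x,y)\leq\sqrt{d\Lambda}\max_{e=\pm e_i}e\cdot(y-x)$.
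If $\Sigma$ is not visited there is just one piece.

Replacing $\tau_0,\tau_j$ by their minima with $j+1$ defines the integrands on the whole probability space.
We have shown that almost surely
$$
\lambda\varrho(0,X_T)\leq\max_h\int_0^Th_s\cdot\rd X_s ,
$$
where $h$ ranges over at most $CT$ predictable processes.
Each satisfies $h\cdot A(X)h\leq\mu^2$, except on a time interval of length at most one where $h\cdot A(X)h\leq C$.
The exponential martingales give $\EE e^{\lambda\varrho(0,X_T)}\leq CTe^{\mu^2T/2}$, and it remains to take $T$ large.
\end{proof}

\begin{lem}
\label{lem:model_lower}
The following hold as $T\to\infty$.
\begin{enumerate}[(i)]
\item
If $A$ is two-phase, $0\in\Sigma$ and $v\perp n$, then $-\frac1T\log\Pi_A(T,0,Tv)\leq\frac12\ell_A(v)^2+o(1)$.
\item
Uniformly over $a\in\cA$, $x\in\R^d$ and bounded $v$, we have $-\frac1T\log\Pi_a(T,x,x+Tv)\leq\frac\Lambda2|v|^2+o(1)$.
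\end{enumerate}
\end{lem}
\begin{proof}
(i) Choose $w^++w^-=v$ with $w^+\cdot n<0$ and with $m=|w^+|_{A^+}+|w^-|_{A^-}$ arbitrarily close to $\ell_A(v)$.
Put $\theta^\pm=|w^\pm|_{A^\pm}/m$ and $u^\pm=w^\pm/\theta^\pm$, so that $|u^\pm|_{A^\pm}=m$.
Start from $|X_0|\leq1$, and add the drift $u^\pm$ on the two half-spaces until time $S=T-T^{3/4}$.
The entropy term in \eqref{eq:entropy} equals $m^2S/2$.
If $O_S$ is the time spent on the positive side,
$$
X_S=X_0+Sv+(O_S-\theta^+S)(u^+-u^-)+M_S .
$$
The drift points towards $\Sigma$, so It\^o's formula gives $\EE_\QQ(n\cdot X_S)^2\leq1+\Lambda S$.
Since $n\cdot v=0$ and $n\cdot(u^+-u^-)\neq0$, the normal component of the display yields $\EE_\QQ(O_S-\theta^+S)^2\leq CT$.
Hence $\EE_\QQ|X_S-Sv|^2\leq CT$.

The event $\{|X_S-Sv|\leq T^{3/4}\}$ thus has $\QQ$-probability $1-o(1)$.
By \eqref{eq:entropy} its $\PP$-probability is at least $\exp(-m^2T/2-o(T))$, uniformly in $X_0$ and $\PP$.
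By (P3) and Lemma~\ref{lem:steer}, reaching $B(Tv,1)$ in the remaining time costs a further factor $\exp(-CT^{3/4})$.

(ii) Repeat the argument with the constant drift $v$, for which $X_S=X_0+Sv+M_S$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Static Large Deviation Principle}
\label{sec:static}

Let $a\in\cA$.
We call $z$ a \emph{Lebesgue point} if $a^{z,r}$ converges in $L^1_\loc$, as $r\to0$, to a constant $A_z$.
We call it a \emph{jump point}, and write $z\in J$, if $a^{z,r}$ converges to a nonconstant two-phase field $A_z$ with interface $n_z^\perp$.
These sets and limits are Borel \cite[\S3.6]{AFP}.
Define
\begin{equation}
\label{eq:ell}
\ell(z,v)\coloneqq
\begin{cases}
|v|_{A_z}&\text{if $z$ is a Lebesgue point},\\
\ell_{A_z}(v)&\text{if $z\in J$ and }v\perp n_z,\\
\sqrt\Lambda|v|&\text{otherwise},
\end{cases}
\end{equation}
and
\begin{equation}
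\label{eq:rho}
\rho(x,y)=\rho_a(x,y)\coloneqq\inf\left\{\int_0^1\ell(\gamma_s,\dot\gamma_s)\rd s:\ \gamma\text{ Lipschitz},\ \gamma_0=x,\ \gamma_1=y\right\}.
\end{equation}
Then $\rho\in\cD$, $\rho(x,y)\geq\Lambda^{-1/2}|x-y|$, and $\rho_{a^{z,r}}(\xi,\xi')=\rho_a(z+r\xi,z+r\xi')/r$.
By reparametrization, $\rho(x,y)^2$ is the infimum of $\int_0^1\ell(\gamma,\dot\gamma)^2$ over the same curves.

We consider three alternative assumptions.
\begin{enumerate}[(H1)]
\item $a\in\mathrm{VMO}_\loc$: the mean oscillation of $a$ on $B(z,r)$ tends to $0$ with $r$, locally uniformly in $z$.
\item $a\in W^{s,p}_\loc$ for some $0<s\leq1\leq p<\infty$ with $sp\geq d-1$.
\item $d=2$ and $a\in\mathrm{BV}_\loc$.
\end{enumerate}

\begin{theo}
\label{theo:static}
Let $a\in\cA$ satisfy one of (H1), (H2), (H3).
For every $x\in\R^d$ and $\PP\in\cM_x(a)$, the law of $X_t$ satisfies the LDP
$$
\boxed{\PP(X_t\in\rd y)\underset{t\to0}{\asymp}\exp\left(-\frac{\rho(x,y)^2}{2t}\right)}
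$$
with speed $1/t$ and good rate function $\frac12\rho(x,\cdot)^2$.
More precisely, for all $R_0,\lambda,\delta>0$ and $x,y\in\R^d$,
\begin{align}
\limsup_{t\to0}\ t\log\sup_{|x'|\leq R_0,\ \PP\in\cM_{x'}(a)}\PP\big(\rho(x',X_t)\geq\lambda\big)&\leq-\frac{\lambda^2}2,
\label{eq:upper}\\
\lim_{\delta'\to0}\liminf_{t\to0}\ t\log\inf_{|x'-x|\leq\delta',\ \PP\in\cM_{x'}(a)}\PP\big(|X_t-y|<\delta\big)&\geq-\frac{\rho(x,y)^2}2 .
\label{eq:lower}
\end{align}
The lower bound \eqref{eq:lower} holds for every $a\in\cA$.
\end{theo}

In case (H3) we use the following facts on the fine structure of BV functions \cite[Theorems 2.56 and 3.78, \S3.9]{AFP}.
\begin{enumerate}[(B1)]
\item
$\cH^1$-almost every point is a Lebesgue point or a jump point.
Up to an $\cH^1$-null set, $J$ is covered by countably many $C^1$ arcs.
For any $C^1$ arc $\Gamma$, $n_z$ is normal to $\Gamma$ at $\cH^1$-a.e.\ $z\in J\cap\Gamma$.
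\item
On $J$ we have $Da=(A_z^+-A_z^-)\otimes n_z\,\cH^1$.
Moreover $|Da|$ vanishes on every Borel set which is disjoint from $J$ and $\sigma$-finite for $\cH^1$.
\item
If $\nu$ is a Radon measure and $\limsup_{r\to0}\nu(B(z,r))/(2r)\geq c$ on a Borel set $E$, then $\nu(E)\geq c\,\cH^1(E)$.
\end{enumerate}
By (B3), the set where $|Da|$ has positive upper density is $\sigma$-finite for $\cH^1$.
Using (B2) and then (B3) again, we obtain
\begin{equation}
\label{eq:density}
|Da|(B(z,r))=o(r)\quad\text{for all $z\notin J$ outside a set which is null for both $|Da|$ and $\cH^1$.}
\end{equation}

The assumptions enter the proof only through the second of the next two lemmas.

\begin{lem}
\label{lem:average}
Let $G$ be open and convex.
Suppose that $b_k\in\cA$ converges in $L^1_\loc(G)$ to a constant matrix $A$, and that $\rho_{b_k}\to\varrho$.
Then $\varrho(x,y)\leq|y-x|_A$ for all $x,y\in\bar G$.
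\end{lem}
\begin{proof}
By continuity we may take $x,y\in G$.
Almost every point is a Lebesgue point of $b_k$.
Testing \eqref{eq:rho} with segments gives, for small $\delta$,
$$
\int_{B_\delta}\rho_{b_k}(x+h,y+h)\rd h\leq\int_0^1\!\!\int_{B_\delta}|y-x|_{b_k(x+h+s(y-x))}\rd h\,\rd s .
$$
Let $k\to\infty$, divide by $|B_\delta|$, and let $\delta\to0$.
\end{proof}

\begin{lem}
\label{lem:bad}
Assume one of (H1), (H2), (H3).
Let $U\subset\cA\times\cD$ be an open set containing $\cK$, and let $R>0$.
As $r\to0$, the set
$$
E_r\coloneqq\big\{z\in B_R:\ (a^{z,r},\rho_{a^{z,r}})\notin U\big\}
$$
can be covered by $o(1/r)$ balls of radius $r$.
\end{lem}
\begin{proof}
Let $\osc_k(b)=\int_{B_k}|b-(b)_{B_k}|$, where $(b)_{B_k}$ is the mean of $b$ on $B_k$.
There is an integer $k$ such that $\osc_k(b)\leq1/k$ implies $(b,\rho_b)\in U$.
Indeed, from a sequence $b_k$ of counterexamples we could extract a subsequence along which $b_k$ tends to a constant and $\rho_{b_k}$ converges.
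The limit would be in $\cK$ by Lemma~\ref{lem:average}, and also in the closed complement of $U$, which is impossible.

Fix this $k$.
Under (H1) the set $E_r$ is empty for small $r$.
In the other cases, define a finite measure $\nu$ on $B_{R+1}$ as follows.
Under (H3), take $\nu=|Da|$ and $p=1$.
Under (H2), take the measure with density $|\nabla a(x)|^p$ if $s=1$, and with density $\int_{B_{R+1}}|a(x)-a(y)|^p|x-y|^{-d-sp}\rd y$ if $s<1$.
Poincar\'e's inequality, together with $sp-d\geq-1$ under (H2), gives $\osc_k(a^{z,r})^p\leq C\nu(B(z,kr))/r$ for small $r$.
So for some $c>0$
\begin{equation}
\label{eq:mass}
\nu(B(z,kr))\geq cr\qquad\text{for all }z\in E_r .
\end{equation}

We claim that, for $\nu$-a.e.\ $w$, the ball $B(w,kr)$ does not meet $E_r$ when $r$ is small.
By \eqref{eq:mass} this is true if $\nu(B(w,r))=o(r)$.
That settles (H2), where $\nu$ is absolutely continuous and $d\geq2$.
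By \eqref{eq:density} it also settles the points $w\notin J$ under (H3).

For $w\in J$, by (B1) and (B2) we may assume the following.
We have $w=\gamma(0)$ for a $C^1$ arc $\gamma$ of unit speed, the vector $\tau=\dot\gamma(0)$ is orthogonal to $n_w$, and $0$ is a Lebesgue point of both functions $\ell(\gamma,\pm\dot\gamma)$.
Suppose that $r_j\to0$ and $z_j\in B(w,kr_j)\cap E_{r_j}$.
Along a subsequence, $(w-z_j)/r_j\to\xi$, the fields $a^{z_j,r_j}$ converge to $A=A_w(\cdot-\xi)$, and their distances converge to some $\varrho$.
Lemma~\ref{lem:average} gives the first line of \eqref{eq:dominated}.
Following $\gamma$ forwards or backwards, we find for real $\alpha,\beta$
$$
\varrho(\xi+\alpha\tau,\xi+\beta\tau)=\lim_{j\to\infty}\frac{\rho\big(\gamma(r_j\alpha),\gamma(r_j\beta)\big)}{r_j}\leq\ell_{A}\big((\beta-\alpha)\tau\big),
$$
which is the second line.
Thus $(A,\varrho)\in\cK\subset U$.
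This contradicts $z_j\in E_{r_j}$ and proves the claim.

Finally, let $z_1,\dots,z_N$ be a maximal $r$-separated subset of $E_r$.
The balls $B(z_i,r)$ cover $E_r$, and the balls $B(z_i,kr)$ have bounded overlap.
By \eqref{eq:mass},
$$
cNr\leq C\,\nu\Big(\bigcup_iB(z_i,kr)\Big).
$$
The right-hand side tends to $0$ by the claim and dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:static}]
The function $\rho(x,\cdot)$ is continuous and coercive, so the rate is good.
The LDP follows at once from \eqref{eq:upper} and \eqref{eq:lower}.

\medskip\noindent
\textbf{\underline{Step 1: upper bound.}}
Fix $\eta>0$ and take $T$ from Lemma~\ref{lem:model_upper}.
By (P2), and the uniform integrability provided by (P4), the function
$$
F(b,\varrho)\coloneqq\sup_{\PP\in\cM_0(b)}\EE\, e^{\lambda\varrho(0,X_T)}
$$
is upper semicontinuous on $\cA\times\cD$.
Hence $U=\{F<e^{(\lambda^2/2+\eta)T}\}$ is open and contains $\cK$.
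By (P4) we can choose $K$ so that every solution started at $0$, for any field in $\cA$, satisfies
\begin{equation}
\label{eq:K}
1+\EE\big[e^{\lambda\sqrt\Lambda|X_T|};\,|X_T|\geq K\big]\leq e^{\eta T}.
\end{equation}
Likewise we choose $R$ so that $\PP(\tau_R\leq t)\leq2de^{-\lambda^2/2t}$ whenever $|X_0|\leq R_0$.

Given a small $t$, let $N=\lceil1/(tT)\rceil$ and define $r$ by $NTr^2=t$.
Then $r/t\to1$.
By Lemma~\ref{lem:bad}, $E_r$ is covered by $o(1/r)$ balls $B(z_i,r)$.
Put $D_i=B(z_i,(K+1)r)$.

Fix $|x'|\leq R_0$.
Assign to a step from $y$ to $y'$ the cost $0$ if both points lie in the same $D_i$, and the cost $\rho(y,y')$ otherwise.
Let $f(y)$ be the infimum of the total cost over finite chains from $x'$ to $y$.
Then $f(x')=0$, $f(y')-f(y)\leq\rho(y,y')$, and $f$ is constant on each $D_i$.
A chain with two free steps in the same $D_i$ can be shortened without increasing its cost.
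We may thus restrict to chains using each $D_i$ at most once, which gives
\begin{equation}
\label{eq:collapse}
f(y)\geq\rho(x',y)-\sqrt\Lambda\sum_i\operatorname{diam}D_i=\rho(x',y)-o(1),
\end{equation}
uniformly in $x'$ and $y$.

For every $z\in B_R$ and every law in $\cM_z(a)$,
$$
\EE\exp\left(\frac\lambda r\big(f(X_{Tr^2})-f(z)\big)\right)\leq e^{(\lambda^2/2+\eta)T}.
$$
If $z\notin E_r$ this follows by scaling from the definition of $U$.
If $z\in E_r$ it follows from \eqref{eq:K}, because $f$ is constant on $B(z,Kr)$.
Iterating $N$ times with (P3), we obtain for $\PP\in\cM_{x'}(a)$
$$
\EE\big[e^{\lambda f(X_t)/r};\,\tau_R>t\big]\leq e^{(\lambda^2/2+\eta)t/r^2}.
$$
Markov's inequality and \eqref{eq:collapse} now give
$$
\PP\big(\rho(x',X_t)\geq\lambda\big)\leq2de^{-\lambda^2/2t}+\exp\left(\frac{-\lambda^2/2+\eta+o(1)}t\right).
$$
Letting $t\to0$ and then $\eta\to0$ proves \eqref{eq:upper}.

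\medskip\noindent
\textbf{\underline{Step 2: lower bound.}}
Here $a\in\cA$ is arbitrary.
Let $\gamma$ be a Lipschitz curve from $x$ to $y$.
For integers $T,N\geq1$ put $r=1/(NT)$ and
$$
g_{T,N}(s)\coloneqq-\frac1T\log\Pi_{a^{0,r}}\left(T,\frac{\gamma_{j/N}}r,\frac{\gamma_{(j+1)/N}}r\right),\qquad j=\lfloor Ns\rfloor,\quad s\in[0,1).
$$
These step functions are uniformly bounded by Lemma~\ref{lem:steer}.
By \eqref{eq:supermult},
\begin{equation}
\label{eq:chain}
-r\log\Pi_{a^{0,r}}\left(\frac1r,\frac xr,\frac yr\right)\leq\int_0^1g_{T,N}(s)\rd s .
\end{equation}

Fix $s$ at which $\gamma$ is differentiable, and put $z=\gamma_s$, $v=\dot\gamma_s$.
After a translation, $g_{T,N}(s)=-\frac1T\log\Pi_{a^{z,r}}(T,\xi_N,\xi_N')$, where, as $N\to\infty$,
$$
\xi_N=T(j-Ns)v+o(1),\qquad\xi'_N=\xi_N+Tv+o(1).
$$
In the first two cases of \eqref{eq:ell}, $a^{z,r}$ converges to a two-phase field $A_z$ whose interface contains $\R v$ (for a constant field we choose such an interface).
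This field is invariant under translations along $v$.
By the lower semicontinuity of $\Pi$,
$$
\limsup_{N\to\infty}g_{T,N}(s)\leq-\frac1T\log\Pi_{A_z}(T,0,Tv),
$$
and Lemma~\ref{lem:model_lower}(i) applies.
In the third case we apply Lemma~\ref{lem:model_lower}(ii) directly.
In all cases $\limsup_T\limsup_Ng_{T,N}(s)\leq\frac12\ell(z,v)^2$.

Fix $\eta>0$.
We choose $\gamma$ nearly optimal and use the reverse Fatou lemma twice.
This provides $T$ such that \eqref{eq:chain} is at most $\frac12\rho(x,y)^2+\eta$ for all large $N$.
In the original variables, any solution started in $\bar B(x,r)$ lies in $B(y,r)$ at time $r$ with probability at least $\exp\big(-(\frac12\rho(x,y)^2+\eta)/r\big)$.

Given $\theta\in(0,1)$ and a small $t$, take $N=\lceil1/((1-\theta)tT)\rceil$.
Then $t-r\geq\theta t$ and $r/t\to1-\theta$.
By Lemma~\ref{lem:steer} at scale $r$, a solution started in $\bar B(x,\delta')$ lies in $B(x,r)$ at time $t-r$ with probability at least $\exp\big(-C\delta'^2/(\theta t)-O(\log\frac1t)\big)$.
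By (P3), the lower limit in \eqref{eq:lower} is at least
$$
-\frac{C\delta'^2}\theta-\frac{\frac12\rho(x,y)^2+\eta}{1-\theta}.
$$
We conclude by letting $\delta'\to0$, and then $\theta,\eta\to0$.
\end{proof}

Transition densities of non-divergence operators need not be locally bounded.
Varadhan's formula holds for them once a fixed weight is factored out.

\begin{cor}
\label{cor:kernel}
In the setting of Theorem~\ref{theo:static}, suppose that each $\cM_x(a)$ has a single element, as is always the case for $d=2$ \cite[\S7.3]{SV}.
Then $X_t$ has a density $p_t(x,\cdot)$, and there is a function $W$, positive and finite a.e.\ and independent of $t$ and $x$, such that
$$
t\log\frac{p_t(x,\cdot)}W\xrightarrow[t\to0]{}-\frac12\rho(x,\cdot)^2\qquad\text{in }L^\infty_\loc .
$$
\end{cor}
\begin{proof}
For smooth $a\in\cA$, Escauriaza \cite{Es} provides a weight $W$ with $\int_{B_1}W=1$ which is doubling, satisfies a reverse H\"older inequality with exponent $d/(d-1)$, and for which
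$$
\frac{e^{-C|x-y|^2/t}}{C\int_{B(y,\sqrt t)}W}\leq\frac{p_t(x,y)}{W(y)}\leq\frac{Ce^{-|x-y|^2/(Ct)}}{\int_{B(y,\sqrt t)}W}.
$$
All the constants depend only on $d$ and $\Lambda$.
Apply this to mollifications of $a$.
The laws converge by (P2) and uniqueness, and a subsequence of the weights converges weakly in $L^{d/(d-1)}_\loc$.
The inequalities pass to the limit, for a.e.\ $y$.
The limit $W$ is an $A_\infty$ weight, hence positive a.e.

By doubling, the denominators lie between two powers of $t$, locally uniformly in $y$.
Condition at time $(1-\theta)t$.
Up to $o(1)$, the function $t\log(p_t(x,y)/W(y))$ lies between the values of
$$
t\log\EE\exp\big(-K|X_{(1-\theta)t}-y|^2/t\big)
$$
for $K=C/\theta$ and for $K=1/(C\theta)$.
By Varadhan's lemma this expression tends to $-\inf_z\big\{\frac{\rho(x,z)^2}{2(1-\theta)}+K|z-y|^2\big\}$.
The convergence is locally uniform in $y$, because adding $K|y|^2$ makes the expression convex.
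Now let $\theta\to0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Study of the distance and of the action}
\label{sec:cost}

On $\Omega=C([0,1];\R^d)$, with the uniform topology, define the energy and the action
\begin{equation}
\label{eq:energy}
\cC(\omega)\coloneqq\sup_{0=t_0<\dots<t_N=1}\sum_{j=0}^{N-1}\frac{\rho(\omega_{t_j},\omega_{t_{j+1}})^2}{2(t_{j+1}-t_j)},
\qquad
\cS(\omega)\coloneqq\frac12\int_0^1\ell(\omega_t,\dot\omega_t)^2\rd t ,
\end{equation}
with $\cS=+\infty$ outside $H^1$.
Since $\rho(x,y)\geq\Lambda^{-1/2}|x-y|$, we also have $\cC=+\infty$ outside $H^1$.

\begin{theo}
\label{theo:cost}
For every $a\in\cA$, the energy $\cC$ is the lower semicontinuous envelope of $\cS$, and $\rho\leq\da$.
Moreover:
\begin{itemize}
\item under (H1) or (H2) we have $\rho=\da$;
\item under (H3) no relaxation occurs, that is,
$$
\boxed{\cC(\omega)=\frac12\int_0^1\ell(\omega_t,\dot\omega_t)^2\rd t\qquad\text{for all }\omega\in H^1;}
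$$
\item for the BV field \eqref{eq:example} we have $\rho(0,e_1)=(1+\sigma^2)^{-1/2}$, whereas $\rho(e_1,0)=\da(0,e_1)=1$.
\end{itemize}
\end{theo}

\begin{proof}
We use two standard properties of an absolutely continuous curve.
Its velocity vanishes a.e.\ on the preimage of an $\cH^1$-null set, and is a.e.\ tangent to a $C^1$ arc on the preimage of that arc.

\medskip\noindent
\textbf{\underline{Step 1: relaxation.}}
The functional $\cC$ is a supremum of continuous functions, and $\cC\leq\cS$ by the Cauchy--Schwarz inequality.
If $\cC(\omega)<\infty$, join the points $\omega_{j/N}$ by nearly optimal curves.
This gives $\omega^N$ with $\cS(\omega^N)\leq\cC(\omega)+1/N$.
These curves are bounded in $H^1$ and agree with $\omega$ at the times $j/N$, so they converge uniformly to $\omega$.

\medskip\noindent
\textbf{\underline{Step 2: comparison with $\da$.}}
Let $f=\rho(x,\cdot)$, and let $z$ be a Lebesgue point of $a$ at which $f$ is differentiable.
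Lemma~\ref{lem:average} gives $\nabla f(z)\cdot v\leq\limsup_{r\to0}\rho(z,z+rv)/r\leq|v|_{A_z}$ for all $v$.
Hence $f$ is admissible in \eqref{eq:intrinsic}, and $\rho\leq\da$.

Conversely let $f$ be admissible in \eqref{eq:intrinsic}, so that $f$ is $\sqrt\Lambda$-Lipschitz.
At a Lebesgue point $z$, every locally uniform limit $g$ of $(f(z+r\,\cdot)-f(z))/r$ satisfies $\nabla g\cdot A_z\nabla g\leq1$ a.e., by weak convergence of the gradients.
Therefore
$$
\limsup_{r\to0}\frac{f(z+rv)-f(z)}r\leq\ell(z,v)\qquad\text{for all $z\notin J$ and all }v.
$$
If $\cH^1(J)=0$, we deduce $(f\circ\gamma)'\leq\ell(\gamma,\dot\gamma)$ a.e.\ along every Lipschitz curve, whence $\da\leq\rho$.
Under (H1) the set $J$ is empty.
Under (H2), Poincar\'e's inequality shows that the absolutely continuous measure $\nu$ of Lemma~\ref{lem:bad} satisfies $\liminf_{r\to0}\nu(B(z,r))/r>0$ on $J\cap B_R$.
Since $J$ is Lebesgue-null, (B3), which holds in every dimension, gives $\cH^1(J)=0$.

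\medskip\noindent
\textbf{\underline{Step 3: the BV case.}}
Let $\omega\in H^1$.
Averaging over shifted partitions of mesh $r$ gives $\int_0^{1-r}\rho(\omega_t,\omega_{t+r})^2/(2r^2)\,\rd t\leq\cC(\omega)$.
By Fatou's lemma it suffices to prove
\begin{equation}
\label{eq:metric_derivative}
\liminf_{r\to0}\frac{\rho(\omega_t,\omega_{t+r})}r\geq\ell(z,v),\qquad z=\omega_t,\quad v=\dot\omega_t,
\end{equation}
for a.e.\ $t$ such that $v\neq0$.

We may exclude any $\cH^1$-null set of points $z$.
If $z$ is a Lebesgue point, let $\Gamma$ be the line $z+\R v$.
Otherwise, by (B1), we may assume that $z\in J$ lies on one of the arcs $\Gamma$ covering $J$, with $v$ tangent and $n_z$ normal to $\Gamma$.
Let $\bar a$ be the field equal to $A_z^\pm$ on the two sides of $\Gamma$ near $z$.
We may then assume that
\begin{equation}
\label{eq:small_variation}
\int_{B(z,r)}|a-\bar a|=o(r^2),\qquad|D(a-\bar a)|(B(z,r))=o(r).
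\end{equation}
The first estimate follows from the definition of $A_z$.
For $z\notin J$ the second is \eqref{eq:density}.
For $z\in J$, the part of $Da$ off $\Gamma$ has density zero at $\cH^1$-a.e.\ point of $\Gamma$ by (B3).
The part on $\Gamma$ is handled by (B2) and Lebesgue differentiation along $\Gamma$.

Choose orthonormal coordinates in which $z=0$, the normal is $e_2$, and $\Gamma=\{x_2=g(x_1)\}$ with $g(0)=g'(0)=0$.
Let $(q^+,q^-)$ be optimal for $v$ in \eqref{eq:dual}, with $q^--q^+=\kappa e_2$, and set
$$
f(x)\coloneqq q^-\cdot x-\kappa\,\big(x_2-g(x_1)\big)_+ .
$$
Then $f(\omega_{t+r})=r\ell(z,v)+o(r)$.
Near $0$, the gradients of $f$ on the two sides of $\Gamma$ are $q^\pm+o(1)$.

Fix $\eta>0$ and $K=2\Lambda|v|$.
Nearly optimal curves from $0$ to $\omega_{t+r}$ remain in $B_{Kr}$.
Let $E$ be the set of $x\in B_{Kr}$ at which the upper limit of the means of $|a-\bar a|$ on shrinking balls exceeds $\eta$.
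We use the following consequence of the boxing inequality \cite{KKST}: for $u\in\mathrm{BV}(\R^2)$, the set where the Hardy--Littlewood maximal function of $u$ exceeds $\eta$ has one-dimensional Hausdorff content at most $C|Du|(\R^2)/\eta$.
Apply it to $|a-\bar a|$ times a cutoff at scale $Kr$.
By \eqref{eq:small_variation} the content of $E$ is $o(r)$.
Hence $f(E)$ is contained in an open set $G\subset\R$ of measure $o(r)$.

Let $\gamma$ be a Lipschitz curve in $B_{Kr}$.
We claim that
\begin{equation}
\label{eq:calibration}
(f\circ\gamma)'\leq\big(1+C\eta+o(1)\big)\ell(\gamma,\dot\gamma)\qquad\text{a.e.\ on }\{\gamma\notin E\}.
\end{equation}
By (B1) we need only consider times at which the blow-up $A_x$ at $x=\gamma_s$ is two-phase with interface $\R\dot\gamma_s$, this line being tangent to $\Gamma$ if $x\in\Gamma$.
Since $x\notin E$, the values of $A_x$ are within $2\eta$ of the corresponding values of the blow-up of $\bar a$ at $x$.
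If $x\notin\Gamma$, consider the pair $(\nabla f(x),\nabla f(x))$.
If $x\in\Gamma$, consider the pair of one-sided gradients; the lower one minus the upper one is $\kappa(-g'(x_1),1)$, a nonnegative multiple of the normal.
In both cases the pair belongs to $\cP_{A_x}$ after division by $1+C\eta+o(1)$.
Then \eqref{eq:dual} gives \eqref{eq:calibration}.

Let $\chi(u)=\int_0^u\mathbf 1_{\R\setminus G}$.
The function $\chi\circ f\circ\gamma$ is locally constant near the times at which $\gamma\in E$, and its derivative is at most $((f\circ\gamma)')_+$ at a.e.\ other time.
Integrating \eqref{eq:calibration} we obtain
$$
r\ell(z,v)-o(r)\leq\big(1+C\eta+o(1)\big)\rho(\omega_t,\omega_{t+r}).
$$
This proves \eqref{eq:metric_derivative}, since $\eta$ is arbitrary.

\medskip\noindent
\textbf{\underline{Step 4: the example.}}
For \eqref{eq:example} we have $|w|^2_{A^\pm}=(w_1\pm\sigma w_2)^2+w_2^2$.
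The bi-Lipschitz change of variables $x\mapsto(x_1+\sigma|x_2|,x_2)$ therefore gives $\da(0,e_1)=1$, and so $\rho(e_1,0)\leq1$.
The choice $w^\pm=\big(\frac12,\mp\frac\sigma{2(1+\sigma^2)}\big)$ in \eqref{eq:ellA} gives $\rho(0,e_1)\leq(1+\sigma^2)^{-1/2}$.
For the reverse inequalities, note that the one-sided gradients of $x_1/\sqrt{1+\sigma^2}$ and of $-x_1-\sigma|x_2|$ form two pairs in $\cP_A$.
By \eqref{eq:dual} both functions increase at rate at most $\ell$ along every curve.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sample path Large Deviation Principle}
\label{sec:path}

Given $\PP\in\cM_x(a)$, let $R^\eps_x$ be the law on $\Omega$ of $(X_{\eps t})_{t\in[0,1]}$.

\begin{theo}
\label{theo:path}
Let $a\in\cA$ satisfy one of (H1), (H2), (H3).
Then the LDP
$$
\boxed{R^\eps_x\underset{\eps\to0}{\asymp}\exp\left(-\frac1\eps\,\cC_x(\omega)\right)}
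$$
holds in the uniform topology.
The rate function is good, and is given by $\cC_x(\omega)=\cC(\omega)$ if $\omega_0=x$ and $\cC_x(\omega)=+\infty$ otherwise.
\end{theo}

We follow the time-slicing scheme of \cite[\S7]{CMN}, with the uniform estimates of Theorem~\ref{theo:static} in place of an explicit kernel.

\begin{lem}
\label{lem:slicing}
For $0=t_0<\dots<t_N=1$, the vector $(X_{\eps t_1},\dots,X_{\eps t_N})$ satisfies the LDP with good rate function
$$
I(y_1,\dots,y_N)=\sum_{j=0}^{N-1}\frac{\rho(y_j,y_{j+1})^2}{2(t_{j+1}-t_j)},\qquad y_0=x.
$$
\end{lem}
\begin{proof}
Let $G_\delta$ be the event that $|X_{\eps t_j}-y_j|<\delta$ for all $j$.
On $G_\delta$ we have $\rho(X_{\eps t_j},X_{\eps t_{j+1}})\geq\rho(y_j,y_{j+1})-2\sqrt\Lambda\delta$.
Successive conditioning and \eqref{eq:upper} give
$$
\lim_{\delta\to0}\limsup_{\eps\to0}\eps\log\PP(G_\delta)\leq-I(y).
$$
For the converse fix $\eta>0$ and put $\delta_N=\delta$.
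Going backwards, choose $\delta_j\leq\delta$ so small that \eqref{eq:lower} holds up to $\eta(t_{j+1}-t_j)$ for the passage from $\bar B(y_j,\delta_j)$ to $B(y_{j+1},\delta_{j+1})$.
Successive conditioning gives $\liminf_{\eps\to0}\eps\log\PP(G_\delta)\geq-I(y)-\eta$.
These local estimates imply the weak LDP \cite[Theorem 4.1.11]{DZ}, and (P4) supplies exponential tightness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:path}]
Lemma~\ref{lem:slicing} and the Dawson--G\"artner theorem \cite[Theorem 4.6.1]{DZ} give the LDP for pointwise convergence, with rate $\cC_x$.
This rate is finite only on $H^1$ paths, so the LDP restricts to $\Omega$.
By (P3) and (P4),
$$
R^\eps_x\Big(\sup_{|t-t'|\leq\delta}|\omega_t-\omega_{t'}|>3\eta\Big)\leq2d\lceil1/\delta\rceil\exp\left(-\frac{\eta^2}{2d\Lambda\eps\delta}\right).
$$
Take $\delta=2^{-k}$ and $\eta=M2^{-k/4}$, sum over $k\geq0$, and let $M$ be large.
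By the Arzel\`a--Ascoli theorem, $R^\eps_x$ is exponentially tight for the uniform topology.
We conclude by \cite[Corollary 4.2.6]{DZ}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Failure of the Large Deviation Principle}
\label{sec:counter}

We now place lanes of very different widths $r_k$ next to a line.
The $k$-th lane is a shortcut when $t\approx r_k$, and no lane is a shortcut when $r_{k+1}\ll t\ll r_k$.

\begin{theo}
\label{theo:counter}
For every $d\geq2$ and $\Lambda>1$ there is $a\in\cA$ with the following properties.
\begin{enumerate}[(i)]
\item
The field $a$ is smooth outside a line, and $a\in W^{s,p}_\loc$ whenever $0<s\leq1\leq p$ and $sp<d-1$.
In particular $a\in\mathrm{BV}_\loc$ if $d\geq3$.
\item
For every $x$, the set $\cM_x(a)$ has a single element $\PP_x$.
\item
For every $x$, the law of $X_t$ under $\PP_x$ satisfies no LDP with speed $1/t$, and there is an open ball $G$ such that $t\log\PP_x(X_t\in G)$ has no limit as $t\to0$.
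\end{enumerate}
If $d=2$ and $\beta(r)\to\infty$ as $r\to0$, one can also arrange that $\|a(\cdot+h)-a\|_{L^1(B_R)}=O\big(|h|\beta(|h|)\big)$ as $h\to0$, for every $R$.
\end{theo}

The last estimate with $\beta=1$ characterizes $\mathrm{BV}_\loc$.
So (H3) cannot be replaced by any larger $L^1$ modulus of continuity of this form.

\begin{proof}
Write $x=(x_1,x')\in\R\times\R^{d-1}$.
Take a nonzero $\psi\in C^\infty_c(\{\frac12<|x'|<1\})$ with $|\nabla\psi|\leq\delta\leq1$.
Since $\Delta\psi$ has integral zero and does not vanish identically, there are a ball $D$ in the annulus and $c>0$ such that $-\frac12\Delta\psi\geq c$ on $D$.
Choose $r_1\leq1$ and $r_{k+1}\leq r_k/2$ with $r_{k+1}/r_k\to0$, and set
$$
\varphi(x')=\sum_{k\geq1}r_k\psi(x'/r_k),
\qquad
a(x)=\begin{pmatrix}1+|\nabla\varphi(x')|^2&\nabla\varphi(x')^T\\\nabla\varphi(x')&I\end{pmatrix},
$$
with the convention $\nabla\varphi(0)=0$.
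The terms of the series have disjoint supports, so $a\in\cA$ when $\delta$ is small.

\medskip\noindent
\textbf{\underline{Step 1: regularity and representation.}}
We have $a-I=\sum_kg(x'/r_k)$ for a smooth, compactly supported matrix field $g$.
The $k$-th term has $W^{s,p}(B_R)$ norm $O\big(r_k^{(d-1)/p-s}\big)$, which proves (i).
For $d=2$,
$$
\|a(\cdot+h)-a\|_{L^1(B_R)}\leq C\sum_k\min(|h|,r_k)\leq C|h|\big(2+\#\{k:r_k>|h|\}\big).
$$
The last assertion of the theorem follows if we choose $r_k$ so small that $\beta\geq k$ on $(0,r_k)$.

Write $X=(X^1,Y)$.
Under any element of $\cM_x(a)$, L\'evy's theorem shows that $Y$ and $B=X^1-x_1-\int\nabla\varphi(Y)\cdot\rd Y$ are independent Brownian motions.
This proves (ii).
With $f(x)=x_1-\varphi(x')$ we obtain
$$
f(X_t)-f(x)=B_t+V_t,\qquad V_t\coloneqq\int_0^t\nabla\varphi(Y)\cdot\rd Y-\varphi(Y_t)+\varphi(Y_0).
$$
The additive functional $V$ plays the part of the local time in Section~\ref{sec:heuristics}.
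Conditioning on $Y$ gives, for $\lambda>0$,
$$
t\log\EE\, e^{\lambda(f(X_t)-f(x))/t}=\frac{\lambda^2}2+\Psi_\lambda(t),\qquad\Psi_\lambda(t)\coloneqq t\log\EE\, e^{\lambda V_t/t}.
$$

The laws of $X_t$ are exponentially tight by (P4).
If $t\log\PP_x(X_t\in G)$ converged for every open ball $G$, they would satisfy an LDP by \cite[Theorem 4.1.11]{DZ}.
Any such LDP has a good rate function.
Since $f$ is Lipschitz, (P4) and Varadhan's lemma \cite[Theorem 4.3.1]{DZ} would then force $\Psi_\lambda(t)$ to converge for every $\lambda$.
To prove (iii), we show that it does not converge when $\lambda$ is large.

\medskip\noindent
\textbf{\underline{Step 2: between two scales.}}
Let $t=\sqrt{r_kr_{k+1}}$.
By It\^o's formula, the first $k$ terms of $\varphi$ contribute at most $Ct/r_k=o(1)$ to $|V_t|$.
The other terms contribute $M_t+O(r_{k+1})$, where $M$ is a martingale with $\langle M\rangle_t\leq O_t$.
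Here $O_t$ is the time spent by the first coordinate of $Y$ in $[-r_{k+1},r_{k+1}]$.
From any starting point $\EE\,O_{t^2}\leq2r_{k+1}t$.
The Cauchy--Schwarz inequality, Khas'minskii's lemma and the Markov property of $Y$ give, for large $k$,
$$
\big(\EE\, e^{\lambda M_t/t}\big)^2\leq\EE\, e^{2\lambda^2O_t/t^2}\leq\left(1-\frac{4\lambda^2r_{k+1}}t\right)^{-\lceil1/t\rceil}=e^{o(1/t)}.
$$
Hence $\liminf_{t\to0}\Psi_\lambda(t)\leq0$ for every $\lambda>0$.

\medskip\noindent
\textbf{\underline{Step 3: at the scale of a lane.}}
Let $t=\kappa r_k$, with $\kappa>0$ fixed and $k$ large.
Constants $C_x$ below depend on $x$, but not on $\lambda$, $\kappa$ or $k$.
Let $D'$ be the ball concentric with $D$ of half its radius, and let $E=\{Y_{t/2}\in r_kD'\}$.
The Gaussian density gives $\PP_x(E)\geq e^{-C_x/t}$.

The integral $N=\int_0^{t/2}\nabla\varphi(Y)\cdot\rd Y$ satisfies $\EE e^{-N/t}\leq e^{1/(4t)}$.
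Jensen's inequality for $\PP_x(\cdot\,|E)$ yields $\EE[N|E]\geq-C_x-\frac14$.
Since $\varphi$ is bounded, a second use of Jensen's inequality gives, after enlarging $C_x$,
$$
\EE\big[e^{\lambda V_{t/2}/t};E\big]\geq e^{-C_x(1+\lambda)/t}.
$$

Let $\mu$ be the first Dirichlet eigenvalue of $-\frac12\Delta$ in $D$.
Starting from $r_kD'$, the process $Y$ remains in $r_kD$ for a time $t/2$ with probability at least a constant times $e^{-\mu t/(2r_k^2)}=e^{-\mu\kappa^2/(2t)}$.
On this event $V$ increases by at least $ct/(2r_k)=c\kappa/2$, by It\^o's formula.
Choosing $\kappa=c\lambda/(2\mu)$ we obtain
$$
\limsup_{t\to0}\Psi_\lambda(t)\geq\frac{c\lambda\kappa-\mu\kappa^2}2-C_x(1+\lambda)=\frac{c^2\lambda^2}{8\mu}-C_x(1+\lambda).
$$
This is positive for large $\lambda$.
By Step 2, $\Psi_\lambda$ then has no limit, which proves (iii).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
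\end{document}
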